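\documentclass[a4paper,12pt]{article}

\title{The structure of groups with\\ many solutions of $x^{4}=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rad}{\mathcal{N}}
\newcommand{\Cent}[2]{\mathrm{C}_{#1}(#2)}

\begin{document}

\maketitle

\begin{abstract}
  We consider profinite groups in which the solutions of $x^{4}=1$
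  form a set of positive Haar measure.  We prove that such a group is
  an extension of a soluble group, of absolutely bounded derived
  length, by a group of finite exponent.  It therefore satisfies a
  law, and it is virtually soluble if it is finitely generated.  This
  answers, for the word~$x^{4}$, the question of Larsen and Shalev
  whether a probabilistic identity forces a law.

  We also show that the derived length of a finite group with a
  splitting automorphism of order~$4$ is bounded in terms of its
  number of generators.  Both results rest on a linear identity in the
  ring generated by a group in which $1+x+x^{2}+x^{3}$ vanishes on a
  coset.
\end{abstract}

\section{Introduction and Main Results}

A non-trivial word~$w$ in $r$~variables is a \emph{probabilistic
identity} of a profinite group~$G$ when the solutions of $w=1$ form a
subset of positive Haar measure in the product of $r$~copies of~$G$.
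For a residually finite group, the term refers to the profinite
completion.  Larsen and Shalev~\cite{LS16} proved that a finitely
generated linear group has a probabilistic identity only if it is
virtually soluble.  They asked whether every finitely generated
residually finite group with a probabilistic identity satisfies a
non-trivial law.

The answer is known for certain words.  L\'evai and Pyber~\cite{LP}
showed that a profinite group with the probabilistic identity $[x,y]$
or~$x^{2}$ is virtually abelian, and Shalev~\cite{Shalev} treated
left-normed commutators in finitely generated groups.  For~$x^{3}$,
Soleimani Malekan, Abdollahi and Ebrahimi~\cite{MAE} obtained an open
$2$-Engel subgroup.  In each of these cases the group turns out to be
virtually nilpotent.  To our knowledge, $x^{4}$~is the first power
word for which the question has remained unanswered.  It differs from
the earlier ones in two respects.  Profinite groups of exponent~$4$
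need not be virtually soluble~\cite{Razmyslov}, and a soluble
pro-$2$ group in which half of the elements satisfy $x^{4}=1$ can
contain the wreath product of two copies of the $2$-adic integers.
Our first result, proved as Theorem~\ref{thm:profinite}, shows that
solubility and finite exponent together account for all that can
happen.

\begin{THM}
  \label{THM:profinite}
  There is an absolute constant~$k$ with the following property.  If
  $x^{4}$~is a probabilistic identity of a profinite group~$G$, then
  $G$~has a closed normal subgroup~$N$, soluble of derived length at
  most~$k$, such that $G/N$~has finite exponent.  In particular,
  $G$~satisfies a non-trivial law.  If $G$~is finitely generated, then
  it is virtually soluble.
\end{THM}

Thus the question of Larsen and Shalev has a positive answer
for~$x^{4}$, even without finite generation.  There is also a uniform
statement for finite groups (Theorem~\ref{thm:uniform}).

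\begin{THM}
  \label{THM:uniform}
  For each $\varepsilon>0$ there is a non-trivial law that holds in
  every finite group~$G$ in which at least $\varepsilon|G|$ elements
  satisfy $x^{4}=1$.
\end{THM}

A second line of research concerns cosets made up entirely of
solutions.  An automorphism~$\phi$ of a group~$H$ is
\emph{$n$-splitting} if $\phi^{n}=1$ and
$b\,b^{\phi}\cdots b^{\phi^{n-1}}=1$ for every $b\in H$; equivalently,
$x^{n}=1$ holds throughout the coset~$\phi H$ of
$H\rtimes\langle\phi\rangle$.  When $n$~is prime, a finite group with
such an automorphism is nilpotent by Kegel's theorem~\cite{Kegel}, and
Khukhro bounded its class in terms of~$n$ and the number of generators
(see~\cite{Khukhro-book}).  He applied this to periodic compact groups
in~\cite{Khukhro89}, and splitting automorphisms of prime-power order
are central to the recent proof by Peng and Yang~\cite{PY} that all
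periodic profinite groups have finite exponent.  Khukhro also observed
that the class cannot be bounded when $n=4$ (see the introduction
of~\cite{PY}), and he raised the question of bounding the derived
length for prime-power~$n$.  A finite group with a $4$-splitting
automorphism is soluble by a theorem of Jabara~\cite{Jabara}.  If its
order is odd, the automorphism is fixed-point-free and a theorem of
Kov\'acs~\cite{Kovacs} bounds the derived length.  We obtain a bound
in general, as Corollary~\ref{cor:splitting}.

\begin{THM}
  \label{THM:splitting}
  A $d$-generator finite, or residually finite, group with a
  $4$-splitting automorphism is soluble, and its derived length is
  bounded in terms of~$d$ alone.
\end{THM}

All three theorems are deduced in Section~\ref{sec:consequences} from
the following result about finite groups, which is established as
Theorem~\ref{thm:main}.

\begin{THM}
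  \label{THM:main}
  There are absolute constants $\delta>0$, $e$ and~$k$, with $e$~a
  power of\/~$2$, such that the following holds.  Let $H$~be a normal
  subgroup of a finite group, and suppose that more than
  $(1-\delta)|H|$ elements of some coset of~$H$ satisfy $x^{4}=1$.
  Then $H'$~is nilpotent and $H^{e}$~is soluble of derived length at
  most~$k$.
\end{THM}

Section~\ref{sec:prelims} collects the results that we quote, together
with three lemmas on cosets.  It is a standard observation that a
coset of solutions imposes the relation $1+x+x^{2}+x^{3}=0$ on abelian
normal sections.  In Section~\ref{sec:ring} we study the universal
ring with these relations.  The key step is Lemma~\ref{lem:linear},
which derives from them an identity that is \emph{linear} in~$x$ and
consequently holds on an entire ideal.  Martindale's theory of prime
rings then becomes applicable.  The conclusions that we need follow
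from finitely many of the defining relations, and in
Section~\ref{sec:finite} this allows us to tolerate a small proportion
of elements that are not solutions.  Section~\ref{sec:examples}
contains two examples showing that neither layer in
Theorem~\ref{THM:profinite} can be dispensed with.

Lemma~\ref{lem:linear} is specific to the exponent~$4$, and we do not
settle the question of Larsen and Shalev for other words, or that of
Khukhro for other orders.  We have not computed the constants.


\section{Preliminaries}
\label{sec:prelims}

Groups act on the right, $x^{y}=y^{-1}xy$ and
$[x,y]=x^{-1}y^{-1}xy$.  We write $\gamma_{i}(G)$ and~$G^{(i)}$ for
the terms of the lower central and derived series, and $G^{m}$~for the
subgroup generated by all $m$th powers.  The derived word~$w_{i}$ has
$2^{i}$~variables: $w_{0}$~is a single variable and $w_{i+1}$~is the
commutator of two copies of~$w_{i}$ in disjoint sets of variables.
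Throughout, a \emph{solution} is a group element~$g$ with $g^{4}=1$.

We rely on the following known results about groups.

\begin{thm}
  \label{thm:quoted}
  \begin{enumerate}
  \item \label{i:Sanov}
    \textup{(Sanov~\cite{Sanov})} A finitely generated group of
    exponent dividing~$4$ is finite.
  \item \label{i:Kovacs}
    \textup{(Kov\'acs~\cite{Kovacs})} A finite group with a
    fixed-point-free automorphism of order dividing~$4$ is soluble of
    derived length at most~$3$.
  \item \label{i:Jabara}
    \textup{(Jabara~\cite{Jabara})} A finite group with a
    $4$-splitting automorphism is soluble.
  \item \label{i:LS}
    \textup{(Larsen and Shalev~\cite{LS18})} If a non-trivial
    word~$w$ takes the value~$1$ with probability at least
    $\varepsilon>0$ in a finite group~$G$, then the orders of the
    non-abelian composition factors of~$G$ are bounded in terms of $w$
    and~$\varepsilon$.
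  \item \label{i:Zelmanov}
    \textup{(Zelmanov~\cite{Zelmanov})} The order of a $d$-generator
    finite $2$-group of exponent dividing~$e$ is bounded in terms of
    $d$ and~$e$.
  \end{enumerate}
\end{thm}

Part~\ref{i:LS} depends on the Classification of Finite Simple Groups.
Parts \ref{i:Jabara} and~\ref{i:LS} serve only to deal with
non-abelian composition factors.

Two facts about rings are also required.  The \emph{prime radical} of
a ring is the intersection of its prime ideals.  It is locally
nilpotent; that is, each of its finite subsets generates a nilpotent
subring (see~\cite[\S10]{Lam}).  The second fact is due to
Martindale~\cite{Martindale} (see also~\cite[Chapter~7]{Bresar}).
Recall that the extended centroid~$C$ of a prime ring~$P$ is a field,
and that $P$~is a subring of the $C$-algebra~$PC$, its central
closure.

\begin{lemma}
  \label{lem:Martindale}
  Let $P$~be a prime ring with extended centroid~$C$, let $I$~be a
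  non-zero ideal of~$P$ and let $a_{i},b_{i}\in P$.  If
  $\sum_{i}a_{i}zb_{i}=0$ for every $z\in I$, then
  $\sum_{i}a_{i}\otimes b_{i}=0$ in $PC\otimes_{C}PC$.
\end{lemma}

\subsection{Cosets containing many solutions}

\begin{defn}
  Let $H$~be a normal subgroup of a finite group~$G$ and let
  $\delta>0$.  A coset~$tH$ is \emph{$\delta$-full} if fewer than
  $\delta|H|$ of its elements fail to be solutions.
\end{defn}

The image of a $\delta$-full coset in a quotient of~$G$ is again
$\delta$-full.  By averaging, a $\delta$-full coset of~$H$ contains a
$\delta$-full coset of any normal subgroup of~$G$ that lies in~$H$.
We shall use both remarks without comment.

For a group element~$g$, put $\nu(g)=1+g+g^{2}+g^{3}$.  If $g$~acts on
an abelian group~$M$, we say that $g$~is \emph{$M$-null} when
$M\nu(g)=0$.  In that case $g^{4}$~acts trivially on~$M$, and
$g^{-1}$~is also $M$-null.

\begin{lemma}
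  \label{lem:null}
  Let $tH$~be a $\delta$-full coset in~$G$ and let $M=B/A$ be abelian,
  where $A\leq B\leq H$ are normal in~$G$.  Then fewer than
  $2\delta|H|$ elements of~$tH$ fail to be $M$-null.  If $tH$~consists
  of solutions, then all of its elements are $M$-null.
\end{lemma}

\begin{proof}
  We may assume that $A=\1$.  For $m\in M$ we have
  $(gm)^{4}=g^{4}\,m^{\nu(g)}$.  Hence those~$m$ for which $gm$~is a
  solution form either the empty set or a coset of the kernel
  of~$\nu(g)$.  If $g$~is not $M$-null, at most half of the elements
  of~$gM$ are therefore solutions.  Both claims follow.
\end{proof}

The next two lemmas describe situations in which a coset with many
solutions consists entirely of solutions.

\begin{lemma}
  \label{lem:odd}
  Let $Q$~be a normal subgroup of odd order in a finite group, and
  suppose that more than half of the elements of~$gQ$ are solutions.
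  Then all elements of~$gQ$ are conjugate under~$Q$, and each of them
  acts fixed-point-freely on~$Q$.
\end{lemma}

\begin{proof}
  Take $g$~to be a solution, so that $\langle g\rangle$~is a Sylow
  $2$-subgroup of~$\langle g\rangle Q$.  Any solution in~$gQ$ is
  conjugate under~$Q$ to an element of $\langle g\rangle\cap
  gQ=\{g\}$.  So $gQ$~contains exactly $|Q:\Cent{Q}{g}|$ solutions,
  and the hypothesis forces $\Cent{Q}{g}=\1$.
\end{proof}

The following argument uses Higman's familiar device of deleting
variables.

\begin{lemma}
  \label{lem:nilpotent}
  Let $N$~be a normal subgroup of a finite group, nilpotent of class
  at most~$m$.  Then every $2^{-m-1}$-full coset of~$N$ consists of
  solutions.
\end{lemma}

\begin{proof}
  In the free group on $x,y_{1},\dots,y_{m+1}$, let $\theta_{i}$~be
  the endomorphism that sends $y_{i}$ to~$1$ and fixes the other
  generators.  Define
  \[
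    u_{0}=(xy_{1}\cdots y_{m+1})^{4}, \qquad
    u_{i}=u_{i-1}\,(u_{i-1}\theta_{i})^{-1} \quad (1\leq i\leq m+1).
  \]
  The $\theta_{i}$ are commuting idempotents, so $u=u_{m+1}$ lies in
  the kernel of each of them.  In particular, $u$~belongs to the free
  group~$Y$ with basis $\{y_{i}^{x^{j}}\mid 1\leq i\leq m+1,\ j\in\Z\}$.
  Every non-constant monomial in the Magnus expansion of~$u$ with
  respect to this basis involves each of the $m+1$ indices~$i$.
  Therefore $u\in\gamma_{m+1}(Y)$.

  On the other hand, $u$~is a product of the words $(xy_{T})^{\pm4}$,
  one for each subset~$T$ of $\{1,\dots,m+1\}$, where $y_{T}$~is the
  ordered product of the~$y_{i}$ with $i\in T$.  Let $g$~be any
  element of the given coset and choose $b_{1},\dots,b_{m+1}\in N$
  independently and uniformly at random.  For non-empty~$T$, the
  element~$gb_{T}$ is uniformly distributed in~$gN$.  So for some
  choice all $2^{m+1}-1$ of these elements are solutions.  As
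  $u(g,b_{1},\dots,b_{m+1})\in\gamma_{m+1}(N)=\1$, we conclude that
  $g^{4}=1$.
\end{proof}


\section{The ring defined by the norm relations}
\label{sec:ring}

Let $F$~be the free group on $x,y_{1},\dots,y_{16}$.  Call an element
of~$F$ \emph{odd} or \emph{even} according to the parity of its
exponent sum in~$x$.  In this section we study the ring
\[
  R=\Z F\big/\bigl(\nu(v)\mid \text{$v$ odd}\bigr),
\]
using the same letters for elements of~$F$ and their images in~$R$.
Let $\Rad$~be the prime radical of~$R$, and let $J$~be the ideal
generated by the elements $1+v^{2}$ with $v$~odd.  For odd~$v$ we have
$v^{4}=1$ and
\begin{equation}
  1+v^{2}=-(v+v^{-1}).
  \label{eq:square}
\end{equation}
Applying this to~$hv$, where $h$~is even, gives
\begin{equation}
  vhv=-h^{-1}-v-h^{-1}v^{-1}h^{-1}.
  \label{eq:rewrite}
\end{equation}
This is an additive counterpart of the rewriting rule in Sanov's
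proof~\cite{Sanov}.

\begin{lemma}
  \label{lem:J}
  Every element of~$J$ is a $\Z$-linear combination of odd elements,
  and the even elements commute modulo~$J$.
\end{lemma}

\begin{proof}
  By~\eqref{eq:square}, $J$~is spanned by the elements
  $g(1+v^{2})g'=-g(v+v^{-1})g'$ with $g,g'\in F$ and $v$~odd.  On one
  side of this equation both terms are odd.  If $h$~is even, then
  $(xh)^{2}\equiv-1\equiv x^{2}$ modulo~$J$, so $h^{x}\equiv h^{-1}$.
  A group that is inverted by an automorphism is abelian.
\end{proof}

Put $\Phi(X,Y)=(X-1)(Y-1)(XY-1)^{2}$.  For $r\in R$, write
$\lambda_{r}$ and~$\rho_{r}$ for left and right multiplication by~$r$.

\begin{lemma}
  \label{lem:linear}
  If $h$~is even, then $\Phi(\lambda_{h},\rho_{h})$ annihilates~$J$;
  that is,
  \[
    (h-1)\,(h^{2}zh^{2}-2hzh+z)\,(h-1)=0
    \qquad\text{for all $z\in J$.}
  \]
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:J}, it is enough to treat $z=v^{-1}$ with $v$~odd.
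  Let $j\in\Z$ and put $a=h^{-j}$ and $b=h^{1-j}$.  We
  expand~$-vavbv$ by applying~\eqref{eq:rewrite} either to~$vav$ or
  to~$vbv$.  This gives
  \[
    hv+vbv+a^{-1}v^{-1}hv=vh^{-1}+vav+vh^{-1}v^{-1}b^{-1}.
  \]
  A further use of~\eqref{eq:rewrite} shows that
  \[
    vbv-vav=a^{-1}-b^{-1}+a^{-1}v^{-1}a^{-1}-b^{-1}v^{-1}b^{-1}.
  \]
  Together these yield
  \begin{equation}
    h^{j}Ah^{j}+h^{j}B+Ch^{j}+D=0,
    \label{eq:four}
  \end{equation}
  where the elements
  \begin{align*}
    A&=v^{-1}-h^{-1}v^{-1}h^{-1}, & B&=1-h^{-1}+v^{-1}hv,\\
    C&=-vh^{-1}v^{-1}h^{-1}, & D&=hv-vh^{-1}
  \end{align*}
  do not depend on~$j$.

  The operators $\lambda=\lambda_{h}$ and $\rho=\rho_{h}$ commute and
  are invertible.  Write
  $(T-\lambda)(T-\rho)(T-1)=\sum_{j=0}^{3}\sigma_{j}T^{j}$ with
  $\sigma_{j}\in\Z[\lambda,\rho]$.  Apply~$\sigma_{j}$
  to~\eqref{eq:four} and sum over~$j$.  The contributions of $B$, $C$
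  and~$D$ vanish, so $A$~is annihilated by
  \[
    (\lambda\rho-\lambda)(\lambda\rho-\rho)(\lambda\rho-1)
    =\lambda\rho\,(\lambda-1)(\rho-1)(\lambda\rho-1).
  \]
  Since $A$~is the image of~$v^{-1}$ under
  $(\lambda\rho)^{-1}(\lambda\rho-1)$, the lemma follows.
\end{proof}

\begin{prop}
  \label{prop:radical}
  If $h$~is even, then $h^{x}\equiv h^{-1}$ modulo~$\Rad$.  In
  particular, the even elements commute modulo~$\Rad$.
\end{prop}

\begin{proof}
  We work in a prime quotient~$P$ of~$R$ and show that $x$~inverts
  every even element there.  If $J$~maps to zero, this was seen in the
  proof of Lemma~\ref{lem:J}.  Assume that the image~$I$ of~$J$ is
  non-zero, and let $C$~be the extended centroid of~$P$.

  Let $h$~be even.  Lemmas \ref{lem:Martindale} and~\ref{lem:linear}
  show that $\Phi(h\otimes1,1\otimes h)=0$ in $C[h]\otimes_{C}C[h]$.
  As $\Phi$~is non-zero of degree~$3$ in each variable, the elements
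  $1,h,h^{2},h^{3}$ are linearly dependent over~$C$.  So $h$~has a
  minimal polynomial~$\mu$ of degree at most~$3$, and
  \begin{equation}
    \Phi(X,Y)\in\bigl(\mu(X),\mu(Y)\bigr).
    \label{eq:minpoly}
  \end{equation}
  Every root~$\alpha$ of~$\mu$ thus satisfies $\Phi(\alpha,\alpha)=0$,
  and so $\alpha=\pm1$.

  Suppose first that $C$~has characteristic~$2$.  Then $(h-1)^{3}=0$
  and hence $h^{4}=1$.  The image of~$F$ in~$P$ has exponent
  dividing~$4$, so it is a finite $2$-group by
  Theorem~\ref{thm:quoted}\ref{i:Sanov}.  The elements $g-1$, for
  $g\in F$, therefore generate a nilpotent ideal of~$P$.  As $P$~is
  prime, the image of~$F$ is trivial.

  Now suppose that the characteristic is not~$2$.  The coefficient
  of~$\xi^{2}\eta^{2}$ in $\Phi(1+\xi,1+\eta)$ is~$2$, and the
  coefficient of~$\xi^{2}$ in $\Phi(-1+\xi,-1+\eta)$ is~$4$.  Hence
  \eqref{eq:minpoly} excludes both $\mu=(X-1)^{3}$ and
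  $\mu=(X+1)^{3}$.  It follows that $z=h^{2}-1$ satisfies $z^{2}=0$,
  and so $h^{\pm2}=1\pm z$.  For odd~$v$, apply~\eqref{eq:square} to
  $(1+z)v$ and to~$(1-z)v$, add the results and subtract twice the
  equation for~$v$.  What remains is $2zvzv=0$.  Thus $zvz=0$ for
  every odd~$v$, and Lemma~\ref{lem:J} gives $zIz=0$.  Since $P$~is
  prime, $z=0$.

  All even elements therefore have square~$1$ in~$P$, and so they
  commute.  For odd~$v$, the element~$v^{2}$ commutes with~$v$ and
  with the even elements.  It is thus central, whence $v^{2}=\pm1$.
  Because $I\neq0$, some odd~$v$ has $v^{2}=1$.  Then
  $0=\nu(v)=2(1+v)$, so $v=-1$.  As $x$~is the product of~$v$ and an
  even element, we obtain $h^{x}=h=h^{-1}$ for every even~$h$.
\end{proof}

\begin{thm}
  \label{thm:identities}
  There are positive integers $n$, $c$ and~$e$, with $e$~a power
  of\/~$2$, such that the following hold in~$R$:
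  \begin{enumerate}
  \item \label{i:invert}
    $(y_{1}y_{1}^{x}-1)^{n}=0$;
  \item \label{i:derived}
    $2^{c}\bigl(w_{4}(y_{1},\dots,y_{16})-1\bigr)=0$;
  \item \label{i:powers}
    $(y_{1}^{e}-1)\,J\,(y_{2}^{e}-1)\subseteq2J$.
  \end{enumerate}
\end{thm}

\begin{proof}
  \ref{i:invert}~This is immediate from
  Proposition~\ref{prop:radical}.

  \ref{i:derived}~Let $K$~be the group of units of~$R[\frac12]$
  generated by the elements $[y_{2i-1},y_{2i}]^{x^{j}}$ for $1\leq
  i\leq8$ and $0\leq j\leq3$.  These generators come from $1+\Rad$ and
  $\Rad$~is locally nilpotent, so $K$~is a nilpotent group of
  unipotent elements.  It has no element of order~$2$: if $z$~is
  nilpotent and $(1+z)^{2}=1$, then $z(2+z)=0$ with $2+z$ invertible.
  A finitely generated nilpotent group without $2$-torsion is
  residually a finite group of odd order (see~\cite{Gruenberg}).  So
  the subgroups~$K^{m}$ with $m$~odd intersect trivially.

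  Now $x$~normalizes~$K$ and $(xb)^{4}=1$ for all $b\in K$.  Any fixed
  point of~$x$ in the finite group~$K/K^{m}$ therefore has order
  dividing~$4$, and so is trivial when $m$~is odd.  By
  Theorem~\ref{thm:quoted}\ref{i:Kovacs}, $K^{(3)}=\1$.  Hence
  $w_{4}(y_{1},\dots,y_{16})=1$ in~$R[\frac12]$, as required.

  \ref{i:powers}~Let $\mathcal{E}$~be the ring of operators on~$J/2J$
  generated by all $\lambda_{r}$ and~$\rho_{r}$.  We claim that
  $\zeta=(\lambda_{y_{1}}-1)(\rho_{y_{2}}-1)$ is nilpotent
  in~$\mathcal{E}$.  Left and right multiplications commute and
  $\Rad$~is a locally nilpotent ideal, so the~$\lambda_{r}$ with
  $r\in\Rad$ generate a nil ideal of~$\mathcal{E}$, as do
  the~$\rho_{r}$ with $r\in\Rad$.  We may work modulo the sum of these
  two ideals, which is again nil.  By Proposition~\ref{prop:radical},
  the $\lambda_{h}$ and~$\rho_{h}$ with $h$~even then generate a
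  commutative ring.  It suffices to show that every homomorphism from
  this ring to a field sends $\zeta$ to~$0$.

  The field has characteristic~$2$, and the images $\alpha(h)$
  and~$\beta(h)$ of $\lambda_{h}$ and~$\rho_{h}$ define characters of
  the group of even elements.  Lemma~\ref{lem:linear} gives
  $\Phi(\lambda_{h},\rho_{h})=0$, and conjugation by~$\rho_{x}$ then
  gives $\Phi(\lambda_{h},\rho_{h^{x}})=0$.  Consequently
  \[
    \Phi\bigl(\alpha(h),\beta(h)\bigr)
    =\Phi\bigl(\alpha(h),\beta(h)^{-1}\bigr)=0.
  \]
  If neither $\alpha(h)$ nor~$\beta(h)$ were~$1$, we would have
  $\beta(h)=\alpha(h)=\beta(h)^{-1}$, which is impossible in
  characteristic~$2$.  So the group of even elements is the union of
  $\ker\alpha$ and~$\ker\beta$.  One of the two characters is
  therefore trivial, and $\zeta$~maps to~$0$.

  This proves the claim.  Choose a power~$e$ of~$2$ with
  $\zeta^{e}=0$.  Since $2=0$ in~$\mathcal{E}$, we have
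  $\zeta^{e}=(\lambda_{y_{1}}^{e}-1)(\rho_{y_{2}}^{e}-1)$, and the
  result follows.
\end{proof}

We fix $n$, $c$ and~$e$ for the rest of the paper.  By
Lemma~\ref{lem:J}, $[y_{4},y_{5}]-1\in J$, so $R$~satisfies
\begin{gather}
  (y_{1}y_{1}^{x}-1)^{n}=0, \label{eq:I1}\\
  2^{c}\bigl(w_{4}(y_{1},\dots,y_{16})-1\bigr)=0, \label{eq:I2}\\
  (y_{1}^{e}-1)\,y_{3}\bigl([y_{4},y_{5}]-1\bigr)y_{6}\,(y_{2}^{e}-1)
  \equiv0\pmod{2}. \label{eq:I3}
\end{gather}
Each of these follows from finitely many defining relations.  We fix a
finite non-empty set~$\Sigma$ of odd words such that
\eqref{eq:I1}--\eqref{eq:I3} hold in $\Z F/(\nu(v)\mid v\in\Sigma)$,
and put $s=|\Sigma|$.

\begin{lemma}
  \label{lem:transfer}
  Let a finite $2$-group~$\Gamma$ act on an abelian group~$M$.  Let
  $P$~be a normal subgroup of\/~$\Gamma$, let $g\in\Gamma$ be a
  solution, and suppose that exactly $\eta|P|$ elements of~$gP$ are
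  not $M$-null.  Fix $b_{1},\dots,b_{16}\in P$.  Then, for all but at
  most $s\eta|P|$ elements $u\in gP$, the
  relations~\eqref{eq:I1}--\eqref{eq:I3} hold in the endomorphism ring
  of~$M$ after the substitution $x\mapsto u$, $y_{i}\mapsto b_{i}$.
\end{lemma}

\begin{proof}
  Let $v\in\Sigma$ and define $f\colon\Gamma\to\Gamma$ by
  $f(u)=v(u,b_{1},\dots,b_{16})$.  As $v$~is odd, $f(uz)=f(u)z$ for
  every central involution~$z$.  Induction on~$|\Gamma|$ shows that
  $f$~is injective.  It maps~$gP$ into $gP$ or into~$g^{-1}P$, and
  each of these cosets has exactly $\eta|P|$ elements that are not
  $M$-null.  After discarding at most $s\eta|P|$ elements~$u$, we may
  therefore assume that every word in~$\Sigma$ takes an $M$-null
  value.
\end{proof}


\section{Finite groups with a $\delta$-full coset}
\label{sec:finite}

Let $C_{0}$~be the bound provided by
Theorem~\ref{thm:quoted}\ref{i:LS} for $w=x^{4}$ and
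$\varepsilon=1/8$, and define
\[
  \delta=\min\bigl\{2^{-8},\ (8s)^{-1},\ C_{0}^{-4}\bigr\}.
\]
Throughout this section $H$~is a normal subgroup of a finite group~$G$
and $tH$~is a $\delta$-full coset.  Our conclusions concern~$H$ alone,
so we assume that $t$~is a solution and that $G=\langle t\rangle H$.

\begin{lemma}
  \label{lem:soluble}
  The group~$H$ is soluble.
\end{lemma}

\begin{proof}
  Otherwise, after passing to a quotient, we may suppose that
  $H$~contains a non-abelian minimal normal subgroup~$N$ of~$G$.
  Choose a $\delta$-full coset~$gN$ with $g$~a solution.  At least one
  eighth of the elements of $\langle g\rangle N$ are solutions, so the
  simple direct factors of~$N$ have order at most~$C_{0}$.  Write
  $N=N_{1}\times N_{2}$, where $N_{1}$~is the product of the factors
  in one $\langle g\rangle$-orbit.  Then $\delta|N_{1}|\leq\delta
  C_{0}^{4}\leq1$, so the image of~$gN$ in $\langle g\rangle N/N_{2}$
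  consists of solutions.  Thus $g$~induces a $4$-splitting
  automorphism of~$N/N_{2}$, contrary to
  Theorem~\ref{thm:quoted}\ref{i:Jabara}.
\end{proof}

\begin{prop}
  \label{prop:derived}
  The derived subgroup~$H'$ is nilpotent.
\end{prop}

\begin{proof}
  It suffices to show that $H'$~centralizes every chief factor~$V$
  of~$G$ that lies within~$H$.  By Lemma~\ref{lem:soluble}, $V$~is an
  elementary abelian $p$-group for some prime~$p$.  Use bars for
  images in~$G/\Cent{G}{V}$.  The Fitting subgroup of~$\bar{H}$ has
  order prime to~$p$.  Write it as $P\times Q$, where $P$~is a
  $2$-group and $Q$~has odd order.  By Lemma~\ref{lem:null}, the
  proportion of elements of~$\bar{t}\bar{H}$ that are not $V$-null is
  less than~$2\delta$.  Note that $V$-null elements of~$\bar{G}$ are
  solutions.

  Let $b\in P\cup Q$.  If \eqref{eq:I1} holds on~$V$ with $x=u$ and
  $y_{1}=b$, then $bb^{u}$~is unipotent and has order prime to~$p$, so
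  $u$~inverts~$b$.  We claim that this happens for more than half of
  the elements $u\in\bar{t}\bar{H}$.

  Suppose that $b\in Q$.  If more than half of the elements of a
  coset~$uQ$ are $V$-null, then Lemma~\ref{lem:odd} shows that all of
  them are.  Every odd word in $u$ and elements of~$Q$ takes its value
  in $uQ\cup u^{-1}Q$, so all the defining relations of~$R$ hold
  on~$V$, and hence so does~\eqref{eq:I1}.  The remaining cosets
  of~$Q$ cover a proportion less than $4\delta\leq\frac12$
  of~$\bar{t}\bar{H}$.

  Suppose that $b\in P$, and consider a coset of~$P$
  in~$\bar{t}\bar{H}$ in which a proportion~$\eta$ of the elements are
  not $V$-null.  If $\eta<1$, we choose a $V$-null representative~$g$
  and apply Lemma~\ref{lem:transfer} to~$\langle g\rangle P$.  It
  shows that \eqref{eq:I1} fails for a proportion at most~$s\eta$ of
  the coset, and this bound is trivially valid when $\eta=1$.
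  Averaging over the cosets, we find that the proportion of failures
  in~$\bar{t}\bar{H}$ is less than $2s\delta<\frac12$.  This proves
  the claim.

  The elements of~$\bar{t}\bar{H}$ that invert~$b$ lie in a single
  coset of~$\Cent{\bar{H}}{b}$, so $b$~is central in~$\bar{H}$.  Thus
  the soluble group~$\bar{H}$ centralizes its Fitting subgroup and is
  therefore abelian.
\end{proof}

\begin{prop}
  \label{prop:residual}
  Suppose that $H'$~is a $2$-group, and let $K$~be the subgroup
  generated by the elements of odd order in~$H$.  Then
  $\gamma_{7}(K')=\1$.  In particular, $K$~has derived length at
  most~$4$.
\end{prop}

\begin{proof}
  As $K'$~is nilpotent, we may factor out~$\gamma_{8}(K')$.  Choose a
  $\delta$-full coset~$gK$.  Since $K/K'$~has odd order,
  Lemma~\ref{lem:odd} shows that the cosets of~$K'$ contained in~$gK$
  are conjugate to one another, and so all of them are $\delta$-full.
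  By Lemma~\ref{lem:nilpotent} with $m=7$, every element of~$gK$ is a
  solution.

  Put $M=\gamma_{4}(K')$, an abelian $2$-group.  By
  Lemma~\ref{lem:null}, all elements of $gK\cup g^{-1}K$ are $M$-null.
  Let $\Lambda$~be the ring of endomorphisms of~$M$ generated
  by~$\langle g\rangle K$, and let $I$~be the ideal of~$\Lambda$
  generated by the elements $1+v^{2}$ with $v\in gK$.  Sending $x$
  to~$g$ and the~$y_{i}$ to arbitrary elements of~$K$ defines a
  homomorphism $R\to\Lambda$ that maps $J$ into~$I$.  The ideal~$I$ is
  spanned by the elements $u(1+v^{2})u'$ with $u,u'\in\langle g\rangle
  K$ and $v\in gK$.  Each of these lies in the image of~$J$ for a
  suitable choice of the images of $y_{3}$, $y_{4}$ and~$y_{5}$.
  Theorem~\ref{thm:identities}\ref{i:powers} therefore gives
  \[
    (a^{e}-1)\,I\,(b^{e}-1)\subseteq2I
    \qquad\text{for all $a,b\in K$.}
  \]

  For $a\in K$ of odd order~$m$, let
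  $\pi_{a}=1-m^{-1}(1+a+\dots+a^{m-1})\in\Lambda$.  This is an
  idempotent.  Since $\langle a^{e}\rangle=\langle a\rangle$, the
  elements $\pi_{a}$, $a-1$ and $a^{e}-1$ generate the same ideal of
  the subring~$\Z[a]$ of~$\Lambda$.  If $a$ and~$b$ both have odd
  order, we deduce that $\pi_{a}I\pi_{b}\subseteq2I$, and hence
  $\pi_{a}I\pi_{b}\subseteq2\pi_{a}I\pi_{b}$.  As $\Lambda$~is
  additively a finite $2$-group, it follows that $(a-1)I(b-1)=0$.

  Let $\Omega$~be the ideal of~$\Lambda$ generated by all $a-1$ with
  $a\in K$.  The elements~$a$ of odd order suffice to generate it, so
  $\Omega I\Omega=0$.  By Lemma~\ref{lem:J}, $K$~is abelian
  modulo~$I$, so $a-1\in I\cap\Omega$ for every $a\in K'$.  Hence
  $\gamma_{7}(K')=[M,K',K',K']=\1$.
\end{proof}

\begin{prop}
  \label{prop:2groups}
  If $H$~is a $2$-group, then $D=H^{e}\cap H^{(4)}$ is nilpotent of
  class at most $6c+2$.
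\end{prop}

\begin{proof}
  Here $G$~is also a $2$-group.  Put $i=3c+2$ and consider the abelian
  section $M=\gamma_{i}(D)/\gamma_{2i}(D)$, written additively.  Since
  $2s\delta<1$, Lemmas \ref{lem:null} and~\ref{lem:transfer} show
  that, for any values of the~$y_{j}$ in~$H$, there is a value of~$x$
  for which \eqref{eq:I2} and~\eqref{eq:I3} hold on~$M$.  Neither
  relation involves~$x$, so both hold for all values of the~$y_{j}$
  in~$H$.

  By~\eqref{eq:I2}, $H^{(4)}$~acts trivially on~$2^{c}M$.  In the ring
  of endomorphisms of~$M/2M$ generated by~$H$, let $I_{1}$ and~$I_{2}$
  be the ideals generated by the elements $a^{e}-1$ and by the
  elements $[a,b]-1$, respectively, where $a,b\in H$.
  Then~\eqref{eq:I3} says that $I_{1}I_{2}I_{1}=0$.  As $a-1\in
  I_{1}\cap I_{2}$ for all $a\in D$, we obtain $[M,D,D,D]\subseteq2M$.

  Thus $3c$~successive commutators with~$D$ take $M$ into~$2^{c}M$,
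  and one more takes it to~$0$.  In other words,
  $\gamma_{6c+3}(D)\leq\gamma_{6c+4}(D)$.  Since $D$~is nilpotent,
  $\gamma_{6c+3}(D)=\1$.
\end{proof}

We can now assemble the proof of Theorem~\ref{THM:main}.  Put
$k=8+\lceil\log_{2}(6c+3)\rceil$.

\begin{thm}
  \label{thm:main}
  If a normal subgroup~$H$ of a finite group has a $\delta$-full
  coset, then $H'$~is nilpotent and $H^{e}$~is soluble of derived
  length at most~$k$.
\end{thm}

\begin{proof}
  By Proposition~\ref{prop:derived}, $H'=P\times Q$, where $P$~is a
  $2$-group and $Q$~has odd order.  Since $H$~embeds in $H/P\times
  H/Q$, we may assume that one of $P$ and~$Q$ is trivial.

  If $P=\1$, then Lemma~\ref{lem:odd} and
  Theorem~\ref{thm:quoted}\ref{i:Kovacs} show that $H'$~has derived
  length at most~$3$.  If $Q=\1$, let $K$~be as in
  Proposition~\ref{prop:residual}.  Then $K$~has derived length at
  most~$4$ and $H/K$~is a $2$-group.  By
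  Proposition~\ref{prop:2groups}, $(H/K)^{e}$~has derived length at
  most $4+\lceil\log_{2}(6c+3)\rceil$.  The result follows.
\end{proof}


\section{Probabilistic identities and splitting automorphisms}
\label{sec:consequences}

We keep the constants $\delta$, $e$ and~$k$.  The following is a more
precise form of Theorem~\ref{THM:profinite}.

\begin{thm}
  \label{thm:profinite}
  Let $x^{4}$~be a probabilistic identity of a profinite group~$G$.
  Then $G$~has an open normal subgroup~$H$ such that the closure~$N$
  of~$H^{e}$ is soluble of derived length at most~$k$.  In particular,
  $G$~satisfies the law $w_{k}(x_{1}^{q},\dots,x_{2^{k}}^{q})=1$,
  where $q=e\,|G:H|$.  If $G$~is finitely generated, then $N$~is open.
\end{thm}

\begin{proof}
  Let $X$~be the set of solutions in~$G$ and let $\mathbf{m}$~denote
  the Haar measure.  As $X$~is closed, $\mathbf{m}(X)$~is the infimum
  of~$\mathbf{m}(XH)$ over the open normal subgroups~$H$ of~$G$.
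  Choose~$H$ so that $\mathbf{m}(X)>(1-\delta)\,\mathbf{m}(XH)$.  Then
  $\mathbf{m}(X\cap tH)>(1-\delta)\,\mathbf{m}(H)$ for some~$t$.  For
  every open normal subgroup~$U$ of~$G$ contained in~$H$, the image
  of~$tH$ in~$G/U$ is $\delta$-full, and Theorem~\ref{thm:main} gives
  $N^{(k)}\leq U$.  Hence $N^{(k)}=\1$.  The stated law holds because
  every $q$th power lies in~$N$.

  If $G$~is finitely generated, then $H/N$~is a finitely generated
  pro-$2$ group of exponent dividing~$e$.  It is finite by
  Theorem~\ref{thm:quoted}\ref{i:Zelmanov}.
\end{proof}

By passing to the profinite completion, we see that a residually
finite group with the probabilistic identity~$x^{4}$ satisfies a
non-trivial law, and that it is virtually soluble if it is finitely
generated.

\begin{thm}
  \label{thm:uniform}
  Let $\varepsilon>0$ and let $G$~be a finite group with at least
  $\varepsilon|G|$ solutions.  Then $G$~has a normal series, of length
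  bounded in terms of~$\varepsilon$, in which each factor is abelian
  or has exponent bounded in terms of~$\varepsilon$.  Consequently,
  $G$~satisfies a non-trivial law that depends only on~$\varepsilon$.
\end{thm}

\begin{proof}
  By Theorem~\ref{thm:quoted}\ref{i:LS}, there is a positive
  integer~$q$, depending only on~$\varepsilon$, that is divisible by
  the order of every non-abelian composition factor of~$G$.  Define
  normal subgroups by
  \[
    B_{0}=G, \qquad D_{j}=(B_{j}^{e})^{(k)}, \qquad
    B_{j+1}=(D_{j}')^{q},
  \]
  and let $p_{j}$~be the proportion of elements $g\in G$ with
  $g^{4}\in B_{j}$.  Then $p_{0}=1$ and $p_{j}\geq\varepsilon$ for
  all~$j$.  Let $\ell$~be least with $(1-\delta)^{\ell}<\varepsilon$.
  There must be some $j<\ell$ with $p_{j+1}>(1-\delta)p_{j}$.

  The set of elements~$g$ with $g^{4}\in B_{j}$ is a union of cosets
  of~$B_{j}$, and the last inequality shows that the image of one of
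  them in~$G/B_{j+1}$ is $\delta$-full.  By Theorem~\ref{thm:main},
  $D_{j}\leq B_{j+1}$.  Thus $D_{j}$~is perfect and equal
  to~$D_{j}^{q}$.  It has no simple quotient, by the choice of~$q$,
  and so $D_{j}=\1$.  This provides the required series.  The final
  assertion holds because a product of finitely many proper varieties
  of groups is a proper variety.
\end{proof}

\begin{cor}
  \label{cor:splitting}
  If a finite group~$H$ has a $4$-splitting automorphism, then
  $H^{e}$~has derived length at most~$k$.  Every $d$-generator
  residually finite group with a $4$-splitting automorphism is soluble
  of derived length bounded in terms of~$d$.
\end{cor}

\begin{proof}
  If $\phi$~is the automorphism, the coset~$\phi H$ of
  $H\rtimes\langle\phi\rangle$ consists of solutions, so
  Theorem~\ref{thm:main} applies.  When $H$~has $d$~generators, the
  order of the $2$-group~$H/H^{e}$ is bounded in terms of~$d$ by
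  Theorem~\ref{thm:quoted}\ref{i:Zelmanov}, and hence so is the
  derived length of~$H$.  In a finitely generated residually finite
  group the characteristic subgroups of finite index intersect
  trivially, so the general case follows from the finite one.
\end{proof}


\section{Two examples}
\label{sec:examples}

Our first example shows that the quotient of finite exponent is needed
in Theorem~\ref{THM:profinite}.

\begin{example}
  Razmyslov~\cite{Razmyslov} proved that finite groups of exponent~$4$
  can have arbitrarily large derived length.  Choose a sequence of
  such groups whose derived lengths tend to infinity.  Every element
  of their Cartesian product is a solution, but no open subgroup is
  soluble.  The identity map of a group of exponent~$4$ is
  $4$-splitting, so the same groups show that the bound in
  Theorem~\ref{THM:splitting} must depend on~$d$.
\end{example}

The second shows that the soluble subgroup cannot be taken to be
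nilpotent, even for finitely generated pro-$2$ groups.

\begin{example}
  Let $A$~be an infinite procyclic pro-$2$ group with generator~$a$,
  and let $D=A\rtimes\langle t\rangle$, where $t$~has order~$4$ and
  inverts~$A$.  The element~$t^{2}$ is central in~$D$.  Form the right
  $D$-module $V=\Z_{2}[[D]]/(1+t^{2})$ and put $G=V\rtimes D$.  This
  is a $3$-generator pro-$2$ group.

  If $d\in tA\cup t^{-1}A$, then $d^{2}=t^{2}$, so $d^{4}=1$ and
  $\nu(d)=(1+d)(1+t^{2})$ annihilates~$V$.  Every element of~$dV$ is
  therefore a solution, and the set of solutions in~$G$ has measure at
  least~$\frac12$.  On the other hand, $V$~is free of rank~$2$ over
  the domain~$\Z_{2}[[A]]$.  For each $q\geq1$, the subgroup~$G^{q}$
  contains $qV$ and~$a^{q}$, and $qV(a^{q}-1)^{m}\neq0$ for all~$m$.
  Hence $G$~has no nilpotent normal subgroup whose quotient has finite
  exponent.
\end{example}


\end{document}
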